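\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}
\usepackage[top=1in,bottom=1in,left=1.2in,right=1.2in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}[section]

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bn}{\bar{n}}
\newcommand{\bk}{\bar{k}}
\newcommand{\bd}{\bar{d}}
\newcommand{\br}{\bar{r}}
\newcommand{\bs}{\bar{s}}
\newcommand{\lrep}{l_{\mathrm{rep}}}
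\newcommand{\lacc}{l_{\mathrm{acc}}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The smallest node size of rack-aware minimum-storage regenerating codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the smallest node size, or sub-packetization, of linear rack-aware minimum-storage regenerating (MSR) codes. Consider $\bn$ racks of size $u$, a code of dimension $k=\bk u+v$ with $0\le v<u$, and repair of one node from $\bd$ helper racks. Put $\bs=\bd-\bk+1$ and $\theta=\bs(u-v)$. We prove that every such code has node size at least $\bs^{(\bk-1)/(2\theta)}$ and that node size $\bs^{\lceil \bn/(\theta+u-v)\rceil}$ is attainable. This determines the exponent up to an absolute constant factor when all the surviving racks help, and it answers a question of Zhou and Zhang. For codes with optimal access we find the exact minimum, which is $\theta^{\lceil\bn/\theta\rceil}$ under mild conditions on the parameters. It is attained over fields whose size is linear in the code length for fixed $u$ and $\bs$. The earlier lower bound required both optimal access and $v=0$, and no construction was known to meet it.
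\end{abstract}

\section{Introduction}

A storage system protected by an $(n,k)$ maximum distance separable (MDS) code can rebuild a lost node by downloading much less than the whole file. The least possible download is given by the cut-set bound of \cite{dimakis}, and the MDS codes that meet it are called minimum-storage regenerating (MSR) codes. To meet the bound, each node has to be divided into $l$ symbols. The number $l$ is known as the node size or sub-packetization, and its growth is a major obstacle to using MSR codes of high rate.

For homogeneous storage this growth has been studied at length. Let $r=n-k$ and suppose that all the surviving nodes take part in the repair. Following \cite{twb}, \cite{gtc}, Alrabiah and Guruswami \cite{ag} showed that linear MSR codes need $l\ge\exp(\Omega(k/r))$, while $l=r^{\lceil n/(r+1)\rceil}$ suffices \cite{wtb}, \cite{lwhy}. If the helpers may read only the symbols that they send, then $l=r^{\lceil n/r\rceil}$ suffices \cite{yb}, \cite{svk} and is essentially necessary \cite{bvk}.

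Much less is known for the rack-aware model of \cite{hu}, \cite{hou}. Here the nodes form $\bn$ racks of size $u$, and only the traffic between racks is counted. Write $k=\bk u+v$ with $0\le v<u$, let $\bd$ be the number of helper racks, and put
\[
\bs=\bd-\bk+1,\qquad \eta=u-v,\qquad \theta=\bs\eta .
\]
Chen and Barg \cite{cb} constructed rack-aware MSR codes with $l=\bs^{\bn}$. This was reduced to $\bs^{\lceil\bn/\bs\rceil}$ for $\bd=\bn-1$ by Hou, Lee, and Han \cite{hlh}, to $\bs^{\lceil\bn/\eta\rceil}$ by Zhou and Zhang \cite{zz}, and to $\bs^{\lceil\bn/(\bs+1)\rceil}$ by Zhao, Wu, and Cheng \cite{zwc}. Zhou and Zhang asked for a further reduction and for a lower bound that makes no assumption on access. We are not aware of any such bound in the literature.

Wang and Chen \cite{wc} determined how many symbols the helper racks of a rack-aware MSR code must read, and they attained this number with $l=\theta^{\bn}$.\footnote{The smaller value $\bs^{\bn}$ is attributed to \cite{wc} in \cite{zwc}. Since $\theta^{1/\theta}<2\le\bs$, our codes improve exponentially on that value as well.} Better exponents are known for optimal access at the two extreme values of $v$. For $v=u-1$ one can take $l=\bs^{\lceil\bn/\bs\rceil}$ \cite{zwc}, and for $v=0$ homogeneous codes give $l=\theta^{\lceil\bn/\bs\rceil}$. The only lower bound we know of is due to \cite{cb}. It assumes optimal access and $v=0$, and it reads $l\ge\min\{\bs^{(\bn-1)/\theta},\bs^{\bk-1}\}$, with $\bn$ in place of $\bn-1$ for a restricted class of repair schemes. That paper also raised the possibility that optimal-access codes for racks can be smaller than homogeneous ones even when $v=0$.

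\subsection{Main results}

All our results concern linear codes with linear repair of a single node.

First, we show that the smallest node size $\lrep$ of a rack-aware MSR code satisfies
\begin{align}
\max\Big\{1,\frac{\bk-1}{2\bs\eta}\Big\}\ \le\ \log_{\bs}\lrep\ \le\ \Big\lceil\frac{\bn}{(\bs+1)\eta}\Big\rceil \label{eq:main}
\end{align}
(Corollary~\ref{cor:rep}). Thus the savings of \cite{zz} and \cite{zwc} in the exponent can be multiplied, and at high rates only a constant factor remains to be gained. For $\bd=\bn-1$ the two sides of \eqref{eq:main} are within a factor of $4$ for all parameters. Their ratio tends to $2\bs/(\bs+1)$ as the number of racks grows.

Second, we show that the smallest node size of a rack-aware MSR code with optimal access is
\begin{align}
\lacc=\theta^{\lceil\bn/\theta\rceil}\label{eq:main-acc}
\end{align}
(Corollary~\ref{cor:acc}). The construction works for all parameters. For $\bd=\bn-1$ and $\bk\ge4$, the converse holds except possibly when $\bn\equiv1\pmod\theta$ and $\bn\le2\theta^2$, where it is within a factor of $\theta$. It extends to fewer helper racks when the symbols read by a helper do not depend on the other helpers. For $v=0$ and $\bd=\bn-1$, the value \eqref{eq:main-acc} is $r^{\lceil n/(ur)\rceil}$. This is about the $u$th root of the homogeneous optimum, which confirms the possibility raised in \cite{cb}.

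As an example, take $24$ racks of $4$ nodes, $k=88$, and $\bd=23$. The best earlier node sizes were $64$ for optimal repair and $8^{12}$ for optimal access. Our results show that the true minima are $4$ and $8^3$.

Our starting point is the idea behind the bound and the construction of Wang and Chen \cite{wc}. After the dual code is shortened to the racks involved in a repair, $\bs-1$ whole racks and $\eta$ further nodes form an information set. A rack therefore offers $\eta$ independent combinations of each row that it stores. In \cite{wc} this fact is used to count accessed symbols. We use it to show that the repair schemes of different racks must all fit into one space of dimension $\eta l$, and then we determine how many of them can fit.

\subsection{Organization}

Section~\ref{sec:ps} describes the model. Section~\ref{sec:bounds} contains the two lower bounds. The codes with optimal access are constructed in Section~\ref{sec:oa}, and the codes that give the upper bound in \eqref{eq:main} in Section~\ref{sec:or}. Section~\ref{sec:con} lists the questions that remain.

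\section{Problem statement}\label{sec:ps}

We write $[a]=\{0,\ldots,a-1\}$. Let $\cC\subset(F^l)^n$ be an $(n,k,l)$ MDS linear array code over a finite field $F$. This means that $\cC$ is an $F$-linear space whose projection on any $k$ nodes is a bijection onto $F^{kl}$. The dual code $\cC^\perp$ is then an $(n,r,l)$ MDS linear array code, where $r=n-k$.

Let $n=\bn u$ with $u\ge2$, and let $k=\bk u+v$ with $\bk\ge1$ and $v\in[u]$. The nodes are labeled by pairs $(e,g)$, where $e\in[\bn]$ is the rack and $g\in[u]$. Node $(e,g)$ stores a column $c_{e,g}=(c_{e,g,i})_{i\in[l]}$, and we call $i$ a row. The projections on a node $j$, a set of nodes $\cU$, and a rack $f$ are denoted by $\pi_j$, $\pi_\cU$, and $\pi_f$.

We assume $\bk<\bd\le\bn-1$, so that $\bs\ge2$. (For $\bd=\bk$, any scalar MDS code has optimal repair.) With $\br=\bn-\bk$ we have
\begin{align}
r=(\br-1)u+\eta,\qquad \bd+1=\bk+\bs.\label{eq:r}
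\end{align}

\subsection{Optimal repair}

Suppose that node $j$ in rack $e$ fails, and let $\cR$ be a set of $\bd$ other racks. In a linear repair scheme, every rack in $\cR$ sends a linear function of its contents. The lost column is computed linearly from these messages and the $u-1$ surviving nodes of rack $e$. At least $\bd l/\bs$ symbols have to be sent \cite{hu}, \cite{hou}. If $\bk>1$, equality forces every helper rack to send exactly
\[
\beta:=l/\bs
\]
symbols \cite{cb}. We call $\cC$ a \emph{rack-aware MSR code} if every node can be repaired from every set of $\bd$ other racks with $\beta$ symbols from each. Let $\lrep$ be the least node size of such a code over all finite fields.

The $l$ equations that express the lost symbols are codewords of $\cC^\perp$. They span a space $W\subset\cC^\perp$, which we call the \emph{repair space} of the scheme. Its words vanish outside the racks in $\cR\cup\{e\}$, and
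\begin{align}
\dim W=l,\qquad \pi_j\text{ is injective on }W,\qquad \dim\pi_f(W)\le\beta\quad(f\in\cR).\label{eq:W}
\end{align}

\subsection{Optimal access}

The \emph{access set} of a helper node $x$ is the set of rows that the scheme reads on $x$. Every vector in $\pi_x(W)$ is supported on this set. It is shown in \cite{wc} that a linear scheme with optimal bandwidth reads at least $\bd ul/\theta$ symbols on the helper racks. This leads to the following notion.

\begin{definition}[\cite{wc}]
A rack-aware MSR code has \emph{optimal access} if its repair schemes can be chosen so that every access set has size $l/\theta$.
\end{definition}

We say that the access sets are \emph{fixed} if they depend on the failed node and the helper node, but not on $\cR$. This is automatic when $\bd=\bn-1$, and it holds for the array codes of \cite{wc}. Let $\lacc$ be the least node size, over all finite fields, of an optimal-access code with fixed access sets.

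\section{The bounds}\label{sec:bounds}

Throughout this section, $\cC$ is a rack-aware MSR code. We use the repair of only one node in each rack.

Let $\cN$ be a set of $\bd+1$ racks. For $e\in\cN$, let $W^e$ be the repair space of node $(e,0)$ with helper set $\cN\setminus\{e\}$. For $\cS\subset\cN$ with $|\cS|=\bs-1$, let $D_\cS$ be the space of dual codewords that vanish on the racks in $\cS$ and on the racks outside $\cN$. The next lemma puts the information-set argument of \cite{wc} in the form that we need.

\begin{lemma}\label{le:basic}
\begin{enumerate}
\item[(i)] If $\cU$ is a set of $\eta$ nodes in the racks of $\cN\setminus\cS$, then $\pi_\cU\colon D_\cS\to F^{\eta l}$ is a bijection. In particular, $\pi_f$ is injective on $D_\cS$ for $f\in\cN\setminus\cS$.
\item[(ii)] If $e\in\cN\setminus\cS$, then $\dim(W^e\cap D_\cS)=\beta$. Moreover, $\pi_f(W^e\cap D_\cS)=\pi_f(W^e)$ for all $f\in\cN\setminus(\cS\cup\{e\})$.
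\item[(iii)] If $\cT\subset\cN\setminus\{e\}$ and $|\cT|=\bs$, then $W^e=\bigoplus_{f\in\cT}(W^e\cap D_{\cT\setminus\{f\}})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The words of $D_\cS$ are required to vanish on $(\br-\bs)+(\bs-1)=\br-1$ racks. By \eqref{eq:r}, these racks and $\cU$ together contain $r$ nodes. Part (i) follows because $\cC^\perp$ is MDS.

By \eqref{eq:W}, vanishing on $\cS$ imposes at most $(\bs-1)\beta$ conditions on $W^e$, so $\dim(W^e\cap D_\cS)\ge\beta$. There are $\bk\ge1$ racks $f$ as in (ii). For each of them, $\pi_f$ embeds $W^e\cap D_\cS$ into $\pi_f(W^e)$, which has dimension at most $\beta$. This proves (ii).

For $f\in\cT$, the map $\pi_f$ is injective on $D_{\cT\setminus\{f\}}$ and zero on $D_{\cT\setminus\{f'\}}$ for $f'\ne f$. Hence the sum in (iii) is direct, and its dimension is $\bs\beta=l$.
\end{proof}

\subsection{Codes with optimal access}

As in \cite{twb}, \cite{bvk}, \cite{cb}, we examine intersections of access sets. In \cite{cb}, each additional rack is shown to shrink an intersection by a factor of $\bs$. We show that the factor is at least $\theta$.

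\begin{theorem}\label{thm:acc-bound}
Suppose that $\cC$ has optimal access. Put $\nu=\bn$ if the access sets are fixed, and $\nu=\bd+1$ otherwise.
\begin{enumerate}
\item[(a)] We have $l\ge\theta^{\min\{\lceil(\nu-1)/\theta\rceil,\ \bk-1\}}$.
\item[(b)] If $\nu=\theta t+1$ and $\bk\ge t+2$, then $l\ge\min\{\theta^{t+1},\binom{\theta t}{t}\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a set $\cA$ of $\nu$ racks. All racks and helper sets in this proof are taken inside $\cA$. For a node $x$ outside rack $e$, let $I_x(e)$ be the access set of $x$ in the repair of $(e,0)$. It is well defined in both cases of the theorem. For a set of racks $\cJ$ that does not contain the rack of $x$, put $I_x(\cJ)=\bigcap_{e\in\cJ}I_x(e)$, with $I_x(\emptyset)=[l]$.

Let $\cN\supset\cJ$ be a set of $\bd+1$ racks, and let $\cS\subset\cN\setminus\cJ$ have size $\bs-1$. Define
\[
W_\cS(\cJ)=D_\cS\cap\bigcap_{e\in\cJ}W^e .
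\]
Let $\cU$ consist of $\eta$ nodes of a rack in $\cN\setminus(\cS\cup\cJ)$. For $e\in\cJ$, the bijection $\pi_\cU$ maps $W^e\cap D_\cS$ into the coordinate subspace $\bigoplus_{x\in\cU}F^{I_x(e)}$. Both spaces have dimension $\eta l/\theta=\beta$, so this map is onto. Taking intersections, we obtain
\begin{align}
\pi_\cU(W_\cS(\cJ))=\bigoplus_{x\in\cU}F^{I_x(\cJ)}.\label{eq:coord}
\end{align}

We first claim that if $|\cJ|\le\bk-1$, then $|I_x(\cJ)|$ does not depend on $x$. Let $x$ and $x'$ lie in distinct racks $f,f'\notin\cJ$. Since $|\cJ|+2+(\bs-1)\le\bd+1$, we can choose $\cN\supset\cJ\cup\{f,f'\}$ and $\cS\subset\cN$ disjoint from $\cJ\cup\{f,f'\}$. Choose $\cU\ni x$ in rack $f$. By \eqref{eq:coord}, the words of $W_\cS(\cJ)$ that vanish on $\cU\setminus\{x\}$ form a space of dimension $|I_x(\cJ)|$. By Lemma~\ref{le:basic}(i), applied to $(\cU\setminus\{x\})\cup\{x'\}$, the map $\pi_{x'}$ is injective on this space. Its image is supported on $I_{x'}(\cJ)$, so $|I_x(\cJ)|\le|I_{x'}(\cJ)|$. By symmetry we have equality. Two nodes of the same rack are compared through a node of another rack, and the claim follows.

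Denote the common value by $a(\cJ)$. By \eqref{eq:coord}, we have $\dim W_\cS(\cJ)=\eta\,a(\cJ)$ for every choice of $\cN$ and $\cS$.

Next, let $e\notin\cJ$ and $|\cJ|+1\le\bk-1$. Choose $\cN\supset\cJ\cup\{e\}$ and a set $\cT\subset\cN\setminus(\cJ\cup\{e\})$ of $\bs$ racks. By Lemma~\ref{le:basic}(iii), the space
\[
\sum_{f\in\cT}W_{\cT\setminus\{f\}}(\cJ\cup\{e\})
\]
has dimension $\bs\eta\,a(\cJ\cup\{e\})$. It lies in $W^e$, so $\pi_{(e,0)}$ is injective on it. It also lies in $W^{e'}$ for every $e'\in\cJ$, so its image is supported on $I_{(e,0)}(\cJ)$. Therefore $\theta\,a(\cJ\cup\{e\})\le a(\cJ)$. Since $a(\emptyset)=l$, we obtain
\begin{align}
a(\cJ)\le l/\theta^{|\cJ|},\qquad |\cJ|\le\bk-1.\label{eq:decay}
\end{align}

To prove (a), fix a node $x$. It has $\nu-1$ access sets $I_x(e)$, each of size $l/\theta$. Hence some row belongs to at least $\lceil(\nu-1)/\theta\rceil$ of them. This gives a set $\cJ$ of size $\min\{\lceil(\nu-1)/\theta\rceil,\bk-1\}$ with $a(\cJ)\ge1$, and \eqref{eq:decay} applies.

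To prove (b), suppose that $l<\theta^{t+1}$. By \eqref{eq:decay}, no row of any node lies in $t+1$ of its access sets. On average a row lies in $t$ of them, so every row lies in exactly $t$. Let $|\cJ|=t-1$ and $f\notin\cJ$. Sorting the rows of $I_{(f,0)}(\cJ)$ by the one further access set that contains them, we find
\[
a(\cJ)=\sum_{e\notin\cJ}a(\cJ\cup\{e\})-a(\cJ\cup\{f\}).
\]
Thus $a(\cJ\cup\{f\})$ does not depend on $f$. It follows that $a$ agrees on any two $t$-sets that differ in one element, and hence on all $t$-sets. The rows of a node are therefore divided into $\binom{\theta t}{t}$ classes of equal size, and $l\ge\binom{\theta t}{t}$.
\end{proof}

\subsection{Codes with optimal repair}

Without optimal access there are no coordinate subspaces to count. We work with the following structure instead.

\begin{definition}
Let $s\ge2$ and let $V$ be a vector space of dimension $N$. Subspaces $H_1,\ldots,H_K\subset V$ of dimension $\beta\ge1$ form an \emph{$(N,\beta,s)$ family} of size $K$ if there are linear maps $\Phi_{j,i}\colon V\to V$, $1\le j\le K$, $i\in[s]$, such that
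\[
\Phi_{j,i}H_{j'}\subset H_{j'}\quad(j'\ne j),\qquad \dim\sum_{i\in[s]}\Phi_{j,i}H_j=s\beta .
\]
\end{definition}

The MSR subspace families of \cite{twb}, \cite{ag} have $N=s\beta$. The next proposition extends the reduction of \cite{twb} to racks. Although a rack stores $ul$ symbols, the resulting space has dimension only $\eta l$.

\begin{proposition}\label{prop:reduction}
A rack-aware MSR code with node size $l$ gives an $(\eta l,l/\bs,\bs)$ family of size $\bk-1$.
\end{proposition}

\begin{proof}
Partition a set $\cN$ of $\bd+1$ racks into $\cT=\{f_0,\ldots,f_{\bs-1}\}$, a single rack $o$, and a set $\cE$ of $\bk-1$ racks. For $e\in\cE$ and $i\in[\bs]$, put
\[
W^e_i=W^e\cap D_{\cT\setminus\{f_i\}},\qquad H_e=\pi_o(W^e),\qquad V'=\sum_{e\in\cE}H_e.
\]
By Lemma~\ref{le:basic}, for each $i$ the map $\pi_o$ is an isomorphism from $\sum_{e\in\cE}W^e_i$ onto $V'$, and it takes $W^e_i$ onto $H_e$. Let $\iota_i$ be its inverse. We have $\dim H_e=\beta$ and $\dim V'\le\eta l$. Embed $V'$ in a space $V$ of dimension $\eta l$.

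Fix $e\in\cE$ and put $A_i=\pi_e\iota_i$. By Lemma~\ref{le:basic}, these maps are injective on $V'$ and satisfy
\begin{align}
A_iH_{e'}=\pi_e(W^{e'})\quad(e'\in\cE\setminus\{e\}),\qquad \sum_{i\in[\bs]}A_iH_e=\pi_e(W^e).\label{eq:A}
\end{align}
The last sum is direct, since $\dim\pi_e(W^e)=l$. Let $V_e=\sum_{e'\in\cE\setminus\{e\}}H_{e'}$. By \eqref{eq:A}, the space $A_iV_e$ does not depend on $i$. Hence $\Phi_{e,i}=A_0^{-1}A_i$ is a well-defined automorphism of $V_e$, and it preserves $H_{e'}$ for all $e'\ne e$.

It remains to extend these maps to $V$. Write $H_e=H'\oplus H''$ with $H'=H_e\cap V_e$. The space $G=\sum_i\Phi_{e,i}H'$ has dimension $\bs\dim H'$, because $A_0G=\bigoplus_iA_iH'$. Since $\dim V\ge\bs\beta$, there are subspaces $G_i\subset V$, $i\in[\bs]$, of dimension $\dim H''$ such that the sum $G+\sum_iG_i$ is direct. As $H''\cap V_e=0$, we can extend $\Phi_{e,i}$ to $V$ so that $\Phi_{e,i}H''=G_i$. Then $\sum_i\Phi_{e,i}H_e$ has dimension $\bs\beta$.
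\end{proof}

To bound the size of a family, we follow Alrabiah and Guruswami \cite{ag} in considering the maps that preserve some of its members. They keep track of the dimension of the space of such maps. Our subspaces can be very small compared with $V$, so we keep track of the restrictions of these maps to all subspaces of $V$. We summarize them by the parametric minima familiar from principal partitions of submodular functions. Only parameters between $1/\beta$ and $s\beta$ are needed, and this makes the bound linear in $N$.

\begin{theorem}\label{thm:family}
Over any field, the size of an $(N,\beta,s)$ family satisfies
\[
K\le\frac N\beta\Big(2\log_s\beta+\frac{s}{s-1}\Big).
\]
\end{theorem}

\begin{proof}
For $0\le t\le K$, let $B_t$ be the algebra of linear maps $V\to V$ that preserve $H_j$ for all $j>t$. These algebras contain the identity. For $t\ge1$ we have $B_{t-1}\subset B_t$ and $\Phi_{t,i}\in B_t$. For a subspace $U\subset V$, define
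\[
\rho_t(U)=\dim\{X|_U\mid X\in B_t\}.
\]
This is the codimension in $B_t$ of $Z(U)=\{X\in B_t\mid XU=0\}$. We have $Z(U+Y)=Z(U)\cap Z(Y)$ and $Z(U\cap Y)\supset Z(U)+Z(Y)$, so
\begin{align}
\rho_t(U)+\rho_t(Y)\ge\rho_t(U+Y)+\rho_t(U\cap Y).\label{eq:submod}
\end{align}
For real $x>0$, put
\[
\varphi_t(x)=\min_{U\subset V}\Big\{\frac{\rho_t(U)}{x}+N-\dim U\Big\}.
\]
Taking $U=0$ shows that $0\le\varphi_t(x)\le N$.

Fix $t\ge1$. Write $H=H_t$, $\rho=\rho_{t-1}$, and $\Delta(x)=\varphi_t(x)-\varphi_{t-1}(x)$, and define
\[
\mu(x)=\min_{Y\subset H}\Big\{\frac{\rho(Y)}{x}+\beta-\dim Y\Big\}.
\]

\emph{1) Growth of the restrictions:}
Let $U\subset V$ and $Y\subset U\cap H$. Every map in $B_{t-1}$ sends $Y$ into $H$. The maps $\Phi_{t,i}$ are injective on $H$, and their images of $H$ are independent. Hence $\sum_i\Phi_{t,i}X_i$, with $X_i\in B_{t-1}$, vanishes on $Y$ only if every $X_i$ does. This gives $\rho_t(Y)\ge s\rho(Y)$.

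Next, $\rho_t(U)-\rho_t(Y)$ is the dimension of the space of restrictions to $U$ of the maps in $B_t$ that vanish on $Y$. Since $B_{t-1}\subset B_t$, it is at least $\rho(U)-\rho(Y)$. Therefore
\begin{align}
\rho_t(U)\ge\rho(U)+(s-1)\rho(Y),\qquad Y\subset U\cap H.\label{eq:growth}
\end{align}

\emph{2) Comparing two values of $x$:}
Let $U$ and $Y$ attain the minima $\varphi_t(x)$ and $\mu(x)$. Applying \eqref{eq:growth} to $U\cap Y$ and then using \eqref{eq:submod}, we get
\[
\rho_t(U)+\rho(Y)\ge\rho(U+Y)+s\rho(U\cap Y).
\]
Since $\dim U+\dim Y=\dim(U+Y)+\dim(U\cap Y)$, it follows that $\varphi_t(x)+\mu(x)\ge\varphi_{t-1}(x)+\mu(x/s)$. In other words,
\begin{align}
\Delta(x)\ge\mu(x/s)-\mu(x).\label{eq:step}
\end{align}

\emph{3) The extreme values of $x$:}
Since $\rho(Y)\ge1$ for $Y\ne0$, we have $\mu(1/\beta)=\beta$. The maps $H\to H$ that vanish on $Y$ form a space of dimension $\beta(\beta-\dim Y)$, so $\rho(H)\le\rho(Y)+\beta(\beta-\dim Y)$. Hence $\mu(x)=\rho(H)/x$ for all $x\ge\beta$.

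\emph{4) Summation:}
Write $2\log_s\beta=J+\epsilon$, where $J$ is an integer and $0\le\epsilon<1$. Then $s^{J+1}/\beta=s^{1-\epsilon}\beta\ge\beta$. By \eqref{eq:step} and the previous step,
\[
\sum_{i=1}^{J+1}\Delta(s^i/\beta)\ge\beta-\frac{\rho(H)}{s^{1-\epsilon}\beta},\qquad
\Delta(s\beta)\ge\frac{(s-1)\rho(H)}{s\beta}.
\]
Eliminating $\rho(H)$ gives
\[
\sum_{i=1}^{J+1}\Delta(s^i/\beta)+\frac{s^\epsilon}{s-1}\Delta(s\beta)\ge\beta .
\]
The arguments and coefficients here do not depend on $t$. Summing over $t=1,\ldots,K$ and using $\varphi_K(x)-\varphi_0(x)\le N$, we obtain
\[
K\beta\le N\Big(J+1+\frac{s^\epsilon}{s-1}\Big).
\]
The theorem follows because $s^\epsilon\le1+(s-1)\epsilon$ by convexity.
\end{proof}

\begin{corollary}\label{cor:rep-bound}
Every rack-aware MSR code satisfies
\[
\bk-1\le\theta\Big(2\log_{\bs}l-\frac{\bs-2}{\bs-1}\Big).
\]
In particular, $l\ge\bs^{(\bk-1)/(2\theta)}$.
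\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:family} to the family of Proposition~\ref{prop:reduction}, for which $N/\beta=\theta$ and $\beta=l/\bs$.
\end{proof}

\section{The optimal-access construction}\label{sec:oa}

In this section we construct optimal-access codes with $l=\theta^{\lceil\bn/\theta\rceil}$. As in \cite{wc}, the rows are written in base $\theta$, and a repair uses the parity checks of degree $uw+z$ for all $z\in[\eta]$. In \cite{wc} every rack has its own digit. We let $\theta$ racks share a digit by means of the coupled-layer pattern of \cite{yb}, \cite{svk}, \cite{lwhy}. That pattern was applied to racks in base $\bs$ in \cite{zwc}, and for $\eta=1$ we recover the node size obtained there.

Let $F$ be a field with
\begin{align}
u\mid(|F|-1),\qquad |F|>\max\{\bs n,\ \theta^2u\,2^{\theta u+1}\}.\label{eq:field}
\end{align}
For fixed $u$ and $\bs$ one can take $|F|=O(n)$. Let $\lambda\in F$ have multiplicative order $u$. Choose nonzero elements $y_{e,\tau}$, $e\in[\bn]$, $\tau\in[\bs]$, such that the powers $\xi_{e,\tau}=y_{e,\tau}^u$ are all distinct. This is possible because $(|F|-1)/u\ge\bs\bn$. For $p=\kappa\bs+\tau\in[\theta]$, where $\kappa\in[\eta]$ and $\tau\in[\bs]$, put
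\[
x_{e,g,p}=\lambda^{g+\kappa}y_{e,\tau},\qquad X_{e,g}=\diag(x_{e,g,p})_{p\in[\theta]}.
\]
Since $x_{e,g,p}^u=\xi_{e,\tau}$, the matrix $Y_e:=X_{e,g}^u$ does not depend on $g$.

\subsection{A single group of racks}

Let $m=\lceil\bn/\theta\rceil$. We write the index of a rack as $e=a\theta+b$, with $a\in[m]$ and $b\in[\theta]$, and say that it belongs to group $a$. Given $\gamma_a\in F$, let $U_e$ be the $\theta\times\theta$ matrix obtained from the identity by setting the off-diagonal entries of row $b$ equal to $\gamma_a$.

Let $(U_j,X_j)_{j\in\cK}$ be a collection of pairs of square matrices of the same order, with every $X_j$ diagonal. We call it \emph{regular} if the square block matrix $[U_jX_j^t]_{t\in[|\cK|],\,j\in\cK}$ is invertible. The empty collection is regular. The diagonal entries of the matrices $X_j$ are called the \emph{points} of the collection.

\begin{lemma}\label{le:gamma}
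For every $a\in[m]$ there is $\gamma_a\ne0$ with the following properties. The collection $(U_e,X_{e,g})_{(e,g)\in\cK}$ is regular for every set $\cK$ of nodes in group $a$, and $(U_e,Y_e)_{e\in\cE}$ is regular for every set $\cE$ of racks in group $a$.
\end{lemma}

\begin{proof}
There are fewer than $2^{\theta u+1}$ determinants to consider, and each is a polynomial in $\gamma_a$ of degree at most $\theta^2u$. At $\gamma_a=0$, each block matrix splits into $\theta$ Vandermonde matrices, one for each $p$. For fixed $p$, the elements $x_{e,g,p}$ are distinct for distinct nodes, and their $u$th powers are distinct for distinct racks. Hence none of the polynomials is zero. By \eqref{eq:field}, some nonzero $\gamma_a$ avoids all their roots.
\end{proof}

Different groups will act on different factors of a tensor product. We write $M^{(a)}$ for the operator that acts as $M$ on factor $a$ and as the identity on the other factors. The next lemma says that it is enough to check each group separately. It is a version of the local-to-global principle of \cite{lwhy}. We give a proof in the Appendix, because points are repeated within our groups.

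\begin{lemma}\label{le:tensor}
For $a\in[m]$, let $(U_j,X_j)_{j\in\cK_a}$ be a regular collection of matrices of order $\theta_a$, and suppose that different collections have no common point. If vectors $c_j\in F^{\theta_0}\otimes\cdots\otimes F^{\theta_{m-1}}$ satisfy
\[
\sum_{a\in[m]}\sum_{j\in\cK_a}(U_jX_j^t)^{(a)}c_j=0,\qquad 0\le t<\sum_{a\in[m]}|\cK_a|,
\]
then all of them are zero.
\end{lemma}

\subsection{The general construction}

Let $l=\theta^m$. We identify $F^l$ with $(F^\theta)^{\otimes m}$ and a row $i$ with its digits $(i_0,\ldots,i_{m-1})\in[\theta]^m$. Let $i(a,p)$ be the row obtained from $i$ by setting digit $a$ to $p$.

\begin{construction}\label{con:oa}
Choose the elements $\gamma_a$ as in Lemma~\ref{le:gamma}. Let $\cC$ be the array code with parity-check equations
\begin{align}
\sum_{e=a\theta+b\in[\bn]}\ \sum_{g\in[u]}(U_eX_{e,g}^t)^{(a)}c_{e,g}=0,\qquad t\in[r].\label{eq:pc}
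\end{align}
\end{construction}

\begin{theorem}\label{thm:oa}
The code of Construction~\ref{con:oa} is a rack-aware MSR code with optimal access, fixed access sets, and node size $\theta^{\lceil\bn/\theta\rceil}$.
\end{theorem}

\begin{proof}
\emph{1) Repair and access:}
Suppose that node $(e^*,g^*)$ fails, where $e^*=a^*\theta+b^*$. Let $\cI=\{i\mid i_{a^*}=b^*\}$, so that $|\cI|=l/\theta$. For a rack $e$ in group $a$ and for $z\in[\eta]$, define $\sigma_e^{z}\in F^l$ by
\[
\sigma^{z}_{e,i}=\sum_{g\in[u]}x_{e,g,i_a}^z\,c_{e,g,i}.
\]
Helper rack $e$ reads the rows in $\cI$ on each of its nodes and sends the restrictions $\sigma_e^{z}|_\cI$, $z\in[\eta]$. It thus reads $l/\theta$ symbols per node and sends $\eta l/\theta=l/\bs$ symbols, whichever other racks are helping. We show that this suffices.

Fix $z\in[\eta]$. By \eqref{eq:r}, we have $uw+z\in[r]$ for all $w\in[\br]$. For these values of $t$, equations \eqref{eq:pc} become
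\begin{align}
\sum_{e=a\theta+b\in[\bn]}(U_eY_e^w)^{(a)}\sigma_e^{z}=0,\qquad w\in[\br].\label{eq:rack-pc}
\end{align}
Restrict \eqref{eq:rack-pc} to the rows in $\cI$. We view $F^\cI$ as a tensor product in which factor $a^*$ has dimension one. There are three kinds of terms.
\begin{itemize}
\item A rack $e$ in a group $a\ne a^*$ contributes $(U_eY_e^w)^{(a)}(\sigma_e^{z}|_\cI)$.
\item For a rack $e\ne e^*$ in group $a^*$, row $b^*$ of $U_e$ agrees with that of the identity. Such a rack contributes $\xi_{e,\tau^*}^w\,\sigma_e^{z}|_\cI$, where $\tau^*=b^*\bmod\bs$.
\item Rack $e^*$ contributes $\sum_{\tau\in[\bs]}\xi_{e^*,\tau}^w\psi_\tau^{z}$, where
\[
\psi^{z}_{\tau,i}=\sum_{\kappa\in[\eta]}\omega_{\kappa\bs+\tau}\,\sigma^{z}_{e^*,i(a^*,\kappa\bs+\tau)},\qquad i\in\cI.
\]
Here $\omega_{b^*}=1$, and $\omega_p=\gamma_{a^*}$ for $p\ne b^*$.
\end{itemize}
The unknowns are the $\bs$ vectors $\psi_\tau^{z}$ and the vectors $\sigma_e^{z}|_\cI$ of the $\br-\bs$ racks $e\ne e^*$ that do not help. So there are $\br$ unknown vectors and $\br$ vector equations. The unknowns of a group $a\ne a^*$ correspond to a regular collection by Lemma~\ref{le:gamma}. Those of group $a^*$ correspond to scalar pairs $(1,\xi)$ with distinct $\xi$, which also form a regular collection. Different groups have no common point. By Lemma~\ref{le:tensor}, the download determines every $\psi^{z}_\tau$.

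Subtracting the contribution of the surviving nodes of rack $e^*$, we obtain, for every $i\in\cI$ and $\tau\in[\bs]$, the values
\[
\sum_{\kappa\in[\eta]}(\lambda^{g^*+\kappa}y_{e^*,\tau})^z\,\omega_{\kappa\bs+\tau}\,c_{e^*,g^*,i(a^*,\kappa\bs+\tau)},\qquad z\in[\eta].
\]
The $\eta$ elements $\lambda^{g^*+\kappa}y_{e^*,\tau}$ are distinct because $\eta\le u$, and every $\omega_p$ is nonzero. Solving these Vandermonde systems gives $c_{e^*,g^*,i(a^*,p)}$ for all $i\in\cI$ and $p\in[\theta]$, which is the whole node.

\emph{2) The MDS property:}
Suppose that a codeword is supported on a set $\cK$ of $r$ nodes, and let $\cK_a$ be the part of $\cK$ in group $a$. The collections $(U_e,X_{e,g})_{(e,g)\in\cK_a}$ are regular by Lemma~\ref{le:gamma}. Points of different groups are distinct, since their $u$th powers are. By Lemma~\ref{le:tensor}, the codeword is zero. Hence the square submatrix of the parity-check matrix on any $r$ nodes is invertible, and $\cC$ is an $(n,k,l)$ MDS array code.
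\end{proof}

\begin{corollary}\label{cor:acc}
Suppose that $\bk>\lceil\bn/\theta\rceil$, which holds in particular if $\bd=\bn-1$ and $\bk\ge4$. Then
\[
\theta^{\lceil(\bn-1)/\theta\rceil}\le\lacc\le\theta^{\lceil\bn/\theta\rceil}.
\]
If $\bn\not\equiv1\pmod\theta$ or $\bn>2\theta^2$, then $\lacc=\theta^{\lceil\bn/\theta\rceil}$.
\end{corollary}

\begin{proof}
If $\bd=\bn-1$ and $\bk\ge4$, then $\bn=\bk+\bs\le\bs(\bk-1)\le\theta(\bk-1)$, so the assumption holds. The two bounds come from Theorems~\ref{thm:acc-bound}(a) and~\ref{thm:oa}. They coincide unless $\bn=\theta t+1$ for an integer $t$. In that case,
\[
\binom{\theta t}{t}=\theta^t\prod_{i=0}^{t-1}\frac{t-i/\theta}{t-i}\ge\theta^t\,\frac{t+1}{2},
\]
since every factor is at least $1$ and the last is at least $(t+1)/2$. If $\bn>2\theta^2$, then $t\ge2\theta$, and Theorem~\ref{thm:acc-bound}(b) gives $\lacc\ge\theta^{t+1}$.
\end{proof}

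\section{The optimal-repair construction}\label{sec:or}

We now prove a converse to Proposition~\ref{prop:reduction}: every $(\eta l,l/\bs,\bs)$ family of size $\bn$ yields a rack-aware MSR code over a large field. Zhou and Zhang \cite{zz} assigned different residue classes of parity checks to different racks. We treat the $\eta$ useful classes as a single space of dimension $\eta l$ and place an arbitrary family in it. As in \cite{hlh}, the MDS property comes from a generic choice of coefficients.

Let $F$ be a field with
\begin{align}
u\mid(|F|-1),\qquad |F|>rl\,2^{n+2}.\label{eq:field2}
\end{align}
Let $\lambda$ have order $u$, and choose nonzero $y_e$, $e\in[\bn]$, with distinct powers $\xi_e=y_e^u$. Put $x_{e,g}=\lambda^gy_e$. Let $E_{e,g}$ be the $\eta l\times l$ matrix with blocks $x_{e,g}^zI_l$, $z\in[\eta]$.

Let $(H_e)_{e\in[\bn]}$ be an $(\eta l,\beta,\bs)$ family over $F$, where $\beta=l/\bs$. We regard its vectors as rows and let matrices act on the right. Let $L_f$ be the space of $\eta l\times\eta l$ matrices that preserve $H_e$ for all $e\ne f$. It contains the identity and the maps $\Phi_{f,i}$.

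\begin{construction}\label{con:or}
Given matrices $A_{e,w}\in L_e$, $e\in[\bn]$, $w\in[\br]$, and an $\eta l\times\eta l$ matrix $T$, let $\cC$ be the array code with parity-check equations
\begin{align}
\sum_{e\in[\bn]}A_{e,w}T\sum_{g\in[u]}E_{e,g}c_{e,g}&=0,\qquad w\in[\br],\label{eq:pc1}\\
\sum_{e\in[\bn]}\sum_{g\in[u]}x_{e,g}^{uw+z}c_{e,g}&=0,\qquad w\in[\br-1],\ \eta\le z<u.\label{eq:pc2}
\end{align}
\end{construction}

The number of scalar equations is $\br\eta l+(\br-1)vl=rl$.

\begin{theorem}\label{thm:or}
The matrices $A_{e,w}$ and $T$ can be chosen so that Construction~\ref{con:or} gives a rack-aware MSR code.
\end{theorem}

\begin{proof}
Treat the entries of $T$, and the coordinates of each $A_{e,w}$ in a basis of $L_e$, as variables. We express each requirement as the nonvanishing of a determinant, and show that this determinant is a nonzero polynomial.

\emph{1) Repair:}
Suppose that node $(e,g)$ fails, and fix a helper set $\cR$. Let $S$ be a $\beta\times\eta l$ matrix whose rows form a basis of $H_e$. For $f\ne e$, put
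\[
\sigma_f=ST\sum_{g'\in[u]}E_{f,g'}c_{f,g'}\in F^\beta .
\]
Each rack $f\in\cR$ sends $\sigma_f$. Since $A_{f,w}$ preserves $H_e$, we have $SA_{f,w}=M_{f,w}S$ for a $\beta\times\beta$ matrix $M_{f,w}$ that depends linearly on $A_{f,w}$. Multiplying \eqref{eq:pc1} by $S$, we see that the download and the surviving nodes of rack $e$ determine
\begin{align}
SA_{e,w}TE_{e,g}\,c_{e,g}+\sum_{f\notin\cR\cup\{e\}}M_{f,w}\sigma_f,\qquad w\in[\br].\label{eq:system}
\end{align}
These are $\br\beta$ linear forms in $l+(\br-\bs)\beta=\br\beta$ unknowns. The repair succeeds if their determinant is nonzero.

Consider the following values of the variables. Take $A_{f,w}=\xi_f^wI$ for $f\ne e$. Take $A_{e,w}=0$ for $w<\br-\bs$, and $A_{e,\br-\bs+i}=\Phi_{e,i}$ for $i\in[\bs]$. The first $\br-\bs$ blocks of \eqref{eq:system} then form a Vandermonde system, which determines the unknown $\sigma_f$. The other blocks determine $GTE_{e,g}c_{e,g}$, where $G$ is the $l\times\eta l$ matrix with blocks $S\Phi_{e,i}$. Both $G$ and $E_{e,g}$ have rank $l$, so $GTE_{e,g}$ is invertible for some $T$. Hence the determinant is a nonzero polynomial.

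\emph{2) The MDS property:}
For every set of $r$ nodes, the corresponding $rl\times rl$ submatrix of the parity-check matrix must be invertible. Take $T=I$ and $A_{e,w}=\xi_e^wI$ for all $e$ and $w$. Then \eqref{eq:pc1} and \eqref{eq:pc2} together read $\sum_{e,g}x_{e,g}^tc_{e,g}=0$, $t\in[r]$. The elements $x_{e,g}$ are distinct, so these determinants are also nonzero polynomials.

Altogether there are $n\binom{\bn-1}{\bd}+\binom nr\le2^{n+1}$ determinants, each of degree at most $2rl$. By \eqref{eq:field2}, their product has degree less than $|F|$. It therefore takes a nonzero value over $F$.
\end{proof}

It remains to supply large families. The first one below is a direct sum of $\eta$ copies of the family of Wang, Tamo, and Bruck \cite{wtb}. The second shows that one can gain by mixing the $\eta$ residue classes.

\begin{lemma}\label{le:families}
The following exist over every field.
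\begin{enumerate}
\item[(a)] For $m\ge1$, an $(\eta s^m,s^{m-1},s)$ family of size $\eta(s+1)m$.
\item[(b)] For $N\ge s$, an $(N,1,s)$ family of size $s\lfloor(N-1)/(s-1)\rfloor$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In $F^s$, take the $s$ coordinate lines and the line spanned by the all-one vector. Any $s$ of these lines decompose $F^s$ as a direct sum, and the remaining line has a nonzero component in every summand. The $s$ projections of this decomposition preserve those $s$ lines and send the remaining line to $s$ independent lines.

In $(F^s)^{\otimes m}$, take the $(s+1)m$ subspaces obtained by replacing one factor with one of these lines, and let the associated projections act on that factor. This is an $(s^m,s^{m-1},s)$ family. Finally, take the direct sum of $\eta$ copies of the space, and extend each map by zero to the other copies.

(b) Let $c=\lfloor(N-1)/(s-1)\rfloor$. Choose linearly independent vectors $w$ and $w_{a,b}$, where $a\in[c]$ and $1\le b<s$. Define $w_{a,0}$ by $\sum_{b\in[s]}w_{a,b}=w$. We claim that the $sc$ lines spanned by the $w_{a,b}$, $b\in[s]$, form a family.

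Fix $(a,b)$. The span of all the chosen vectors is a direct sum of $s$ spaces. These are the $s-1$ lines spanned by $w_{a,b'}$, $b'\ne b$, and the span of $w$ together with all $w_{a',b'}$, $a'\ne a$. Every other line of the family lies in one summand. The vector $w_{a,b}=w-\sum_{b'\ne b}w_{a,b'}$ has a nonzero component in every summand. So the $s$ projections, extended to $F^N$ in any way, have the required properties.
\end{proof}

\begin{corollary}\label{cor:rep}
For all admissible parameters,
\[
\max\Big\{1,\frac{\bk-1}{2\theta}\Big\}\le\log_{\bs}\lrep\le\Big\lceil\frac{\bn}{\theta+\eta}\Big\rceil .
\]
If $\bd=\bn-1$, then the right-hand side is at most four times the left-hand side.
\end{corollary}

\begin{proof}
The lower bound follows from $\bs\mid l$ and Corollary~\ref{cor:rep-bound}. For the upper bound, apply Theorem~\ref{thm:or} to $\bn$ members of the family in Lemma~\ref{le:families}(a), with $s=\bs$ and $m=\lceil\bn/(\theta+\eta)\rceil$. If $\bd=\bn-1$, then $\bn=(\bk-1)+(\bs+1)$ and $\bs+1\le\theta+\eta$. Hence the right-hand side is at most $(\bk-1)/\theta+2$.
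\end{proof}

At the least possible node size, $l=\bs$, the leading constant in Corollary~\ref{cor:rep-bound} is sharp as $\eta$ grows.

\begin{corollary}
Fix $u$, $v$, and $\br\ge2$, and let $\bd=\bn-1$, so that $\bs=\br$. The largest number of racks for which a rack-aware MSR code with $l=\bs$ exists differs from $\theta\bs/(\bs-1)$ by at most $\bs+1$.
\end{corollary}

\begin{proof}
Corollary~\ref{cor:rep-bound} gives $\bn=\bk+\bs\le\theta\bs/(\bs-1)+\bs+1$. By Lemma~\ref{le:families}(b) with $N=\theta$, there is a $(\theta,1,\bs)$ family of size at least $\theta\bs/(\bs-1)-\bs$. By part (a), there is also one of size at least $\bs+1$, which is the least admissible value of $\bn$. Apply Theorem~\ref{thm:or} to the larger of the two.
\end{proof}

\section{Concluding remarks}\label{sec:con}

For high-rate linear rack-aware MSR codes with many racks, the logarithm of the smallest node size is of order $(\bn/\theta)\log\bs$. With optimal access and fixed access sets, it is exactly $\lceil\bn/\theta\rceil\log\theta$. Optimal access therefore multiplies the exponent by a factor of order $\log\theta/\log\bs$. This factor grows without bound with $u-v$, so the cost of optimal access is much higher for large racks than for small ones.

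Several questions remain. Without the access requirement, we have not found the exact constant in the exponent for general $l$. The asymptotic gap is a factor of $2\bs/(\bs+1)$, and closing it is closely tied to the conjecture of \cite{ag} that the family of \cite{wtb} is optimal. The codes of Section~\ref{sec:or} use a field of size exponential in $n$, and it would be useful to have explicit codes with the same node size over small fields. When $\bd$ is much smaller than $\bn$ and the repair may depend on the helper set, our lower bounds grow with $\bd$ while our constructions grow with $\bn$. Finally, our bounds do not cover nonlinear codes or nonlinear repair.

\appendices
\section{Proof of Lemma~\ref{le:tensor}}

\begin{proof}
Let $r_a=|\cK_a|$ and $R=\sum_ar_a$. Put $C_a=[U_j]_{j\in\cK_a}$ and $Z_a=\diag(X_j)_{j\in\cK_a}$. Regularity says that the matrix $M_a$ with block rows $C_aZ_a^t$, $t\in[r_a]$, is invertible. Hence the rows of $C_aZ_a^{r_a}$ are combinations of the rows of $M_a$. So there is a matrix polynomial $Q_a(x)=\sum_{t=0}^{r_a}Q_{a,t}x^t$ with $Q_{a,r_a}=I$ such that
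\begin{align}
\sum_{t=0}^{r_a}Q_{a,t}C_aZ_a^t=0.\label{eq:Q}
\end{align}
If $r_a=0$, we take $Q_a=I$. Let $x_{j,p}$ be the $p$th diagonal entry of $X_j$, and let $u_{j,p}$ be the $p$th column of $U_j$. Column by column, \eqref{eq:Q} says that
\begin{align}
Q_a(x_{j,p})u_{j,p}=0,\qquad j\in\cK_a,\ p\in[\theta_a].\label{eq:kill}
\end{align}

We claim that $Q_a(\xi)$ is invertible if $\xi$ is not a point of collection $a$. Otherwise $r_a\ge1$ and $\phi Q_a(\xi)=0$ for some nonzero row vector $\phi$. Then $\phi Q_a(x)=(x-\xi)\sum_{t\in[r_a]}\phi_tx^t$ for row vectors $\phi_t$ with $\phi_{r_a-1}=\phi$. By \eqref{eq:Q},
\[
\Big(\sum_{t\in[r_a]}\phi_tC_aZ_a^t\Big)(Z_a-\xi I)=0.
\]
Since $Z_a-\xi I$ is invertible, the rows of $M_a$ are dependent. This contradiction proves the claim.

For $j\in\cK_a$, let $c_{j,p}$ be the slice of $c_j$ in which the index of factor $a$ equals $p$. It is a vector in the product of the other factors. The hypothesis reads
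\[
\sum_{j,p}x_{j,p}^t\,(u_{j,p}\otimes c_{j,p})=0,\qquad t\in[R],
\]
where $u_{j,p}$ is placed in the factor to which $j$ belongs. Consequently, $\sum_{j,p}P(x_{j,p})(u_{j,p}\otimes c_{j,p})=0$ for every operator-valued polynomial $P$ of degree less than $R$.

Fix $a$, and let $G(x)=\prod_{a'\ne a}Q_{a'}(x)^{(a')}$. The factors of $G$ commute, and its degree is $R-r_a$. Take $P(x)=x^tG(x)$ with $t\in[r_a]$. By \eqref{eq:kill}, all the terms with $j\notin\cK_a$ vanish. Since $G$ acts trivially on factor $a$, we are left with
\[
\sum_{j\in\cK_a}\sum_{p\in[\theta_a]}x_{j,p}^t\,u_{j,p}\otimes G(x_{j,p})c_{j,p}=0,\qquad t\in[r_a].
\]
The matrix of this system in the unknowns $G(x_{j,p})c_{j,p}$ is $M_a\otimes I$, so these unknowns are zero. Each $G(x_{j,p})$ is invertible by the claim, because different collections have no common point. Hence $c_j=0$ for all $j\in\cK_a$, and $a$ was arbitrary.
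\end{proof}

\end{document}
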